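\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\Di}{\mathbb D}
\newcommand{\Mx}{\mathcal M}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{D}[Th]{Definition}

\title{On Approximation of Bounded Holomorphic Functions with Almost Periodic Boundary Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Brudnyi and Kinzebulatov found generators for the algebra of bounded holomorphic functions on the unit disk whose boundary discontinuities are almost periodic on a logarithmic scale. We give a short proof of their theorem based on the Cauchy formula and Fej\'er kernels. The proof exhibits an explicit family with dense linear span, from which we also deduce their corona theorem and their description of the maximal ideal space.
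\end{abstract}

\sect{Formulation of Main Results}

{\bf 1.1.} By Lindel\"of's theorem, a function from the algebra $H^\infty$ of bounded holomorphic functions on the unit disk $\Di$ cannot have a jump on $\partial\Di$. It can, however, oscillate almost periodically in the logarithm of the distance to a boundary point, as $(1-z)^i$ does. Brudnyi and Kinzebulatov [BK1] described all functions in $H^\infty$ whose discontinuities are of this kind. The purpose of this paper is to prove their theorem by elementary means.

We start with the definitions. An {\em exponential polynomial} is a finite sum $\sum c_\lambda e^{i\lambda x}$ with $c_\lambda\in\Co$ and frequencies $\lambda\in\Rr$. For $\varphi\in L^\infty(-\infty,0)$ put
$$
\|\varphi\|_*:=\lim_{R\to\infty}\ \operatorname*{ess\,sup}_{x<-R}|\varphi(x)|.
$$
Let $W$ consist of those $\varphi$ that can be approximated arbitrarily well in this seminorm by exponential polynomials. The behaviour of $f\in L^\infty(\partial\Di)$ on the two sides of a point $s\in\partial\Di$ is recorded by the functions
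$$
f_s^{\pm}(x):=f\bigl(se^{\pm ie^x}\bigr),\qquad x<0.
$$
Throughout, $S$ is an arbitrary nonempty closed subset of $\partial\Di$.

\begin{D}\label{dAP}
A function $f\in L^\infty(\partial\Di)$ belongs to $AP(S)$ if it is continuous on $\partial\Di\setminus S$ and $f_s^+,f_s^-\in W$ for all $s\in\partial\Di$.
\end{D}

In [BK1] the approximants are almost periodic functions of $x$ rather than exponential polynomials. This gives the same class, since by Bohr's theorem the almost periodic functions on $\Rr$ are exactly the uniform limits of exponential polynomials, see [Be]. Both $W$ and $AP(S)$ are uniformly closed self-adjoint algebras, and $C(\partial\Di)\subset AP(S)$. For a one-point set $S$ one obtains, after a change of variable, the semi-almost periodic functions of Sarason [S].

\medskip
\noindent{\bf 1.2.} We do not distinguish between elements of $H^\infty$ and their boundary values, and write $A_0:=H^\infty\cap C(\partial\Di)$ for the disk algebra. Given a closed arc $\gamma\subset\partial\Di$ with distinct ends, let $h_\gamma$ be a holomorphic function on $\Di$ whose real part is the Poisson integral of the indicator of $\gamma$.

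\begin{D}\label{dA}
The algebra $A_S$ is the smallest closed subalgebra of $H^\infty$ containing $A_0$ and, for all $\lambda\in\Rr$, the following functions:
\begin{itemize}
\item[(i)] if $S$ has more than one point, all $e^{\lambda h_\gamma}$ with both ends of $\gamma$ in $S$;
\item[(ii)] if $S=\{s\}$, all $ge^{\lambda h_\gamma}$, where $s$ is an end of $\gamma$, $g\in A_0$, and $ge^{h_\gamma}$ is continuous on $\partial\Di\setminus\{s\}$.
\end{itemize}
\end{D}

Using the principal branch of the logarithm, for $s\in\partial\Di$ and $\lambda\in\Rr$ we set
$$
\ell_s(z):={\rm Log}(1-\bar sz),\qquad u_{s,\lambda}(z):=e^{i\lambda\ell_s(z)}=(1-\bar sz)^{i\lambda}.
$$
Let $L_S\subset H^\infty$ be the closed {\em linear} span of the functions $z^n$, $n\ge0$, and $u_{s,\lambda}$, $s\in S$, $\lambda\in\Rr$.

\begin{Th}\label{main}
$$
A_S=AP(S)\cap H^\infty=L_S.
$$
\end{Th}

The first equality is the main theorem of [BK1] (Theorem 1.8 in the journal, Theorem 1.7 in the preprint). There one first determines the maximal ideal space of the algebra of holomorphic almost periodic functions on a strip, using B\"ottcher's corona theorem [B\"o]. Local approximants are then obtained by extending the given function to a compactification of $\Di$ containing this space, and they are glued by solving two $\bar\partial$-problems with estimates. The Banach-valued version in [BK2] also rests on this compactification and on the resolution of cocycles. A version with prescribed spectra is given in [BK3].

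Our proof keeps the passage from local to global approximation, but needs no maximal ideal spaces, corona theorems or $\bar\partial$-equations. The Cauchy formula shows that a function from $AP(S)\cap H^\infty$ has the same logarithmic mean on both sides of a point. Because of this, a single Bochner--Fej\'er sum of the functions $u_{s,\lambda}$ approximates it on both sides at once. After finitely many such sums are subtracted, the remainder is close to its own Fej\'er means.

The ingredients are classical. Lemma \ref{means} is a variant of the computation by which Luk\'acs [L] recovered a jump from the conjugate Fourier series. Its consequence (\ref{coef}) appears in [BK3, Proposition 3.4], and Bochner--Fej\'er sums (see [Be]) are applied on the strip in [BK2]. The final use of Fej\'er means is taken from the standard proof of Sarason's theorem that $H^\infty+C(\partial\Di)$ is closed, see [R].

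\medskip
\noindent{\bf 1.3.} We write $\Mx(A)$ for the space of characters of a uniform algebra $A$ with the Gelfand topology. Point evaluations embed $\Di$ in $\Mx(A_S)$. Since a character of $A_S=L_S$ is determined by its values at $z$ and at the $u_{s,\lambda}$, the other two theorems of [BK1] on $A_S$ follow quickly.

\begin{Th}\label{corona}
Every character of $A_S$ is a limit of evaluations at points of $\Di$.
\end{Th}

Define $a_S:\Mx(A_S)\to\overline\Di$ by $a_S(\xi):=\xi(z)$. Let $\Sigma:=\{w\in\Co:0\le{\rm Im}\,w\le\pi\}$, and let $AP_{\mathcal O}(\Sigma)$ be the algebra of functions that are uniformly continuous on $\Sigma$, holomorphic inside it, and almost periodic on each horizontal line.

\begin{Th}\label{struct}
\begin{itemize}
\item[(1)] Over $\overline\Di\setminus S$ the map $a_S$ is a homeomorphism.
\item[(2)] Restriction of characters is a homeomorphism $r$ of $\Mx(AP(S))$ onto the \v{S}ilov boundary of $A_S$, and $a_S\circ r$ is the map dual to the inclusion $C(\partial\Di)\subset AP(S)$.
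\item[(3)] Each fibre $a_S^{-1}(s)$, $s\in S$, is homeomorphic to $\Mx(AP_{\mathcal O}(\Sigma))$.
\end{itemize}
\end{Th}

Section 2 contains the whole proof of Theorem \ref{main}. Theorems \ref{corona} and \ref{struct} are derived from it in Section 3.

\sect{Proof of Theorem \ref{main}}

{\bf 2.1.} We first treat approximation near one point. We have $|{\rm Im}\,\ell_s|<\pi/2$ on $\Di$ and
\begin{equation}\label{log}
\ell_s(se^{it})=\ln\Bigl(2\sin\frac t2\Bigr)+i\,\frac{t-\pi}{2},\qquad 0<t<2\pi.
\end{equation}
Thus $u_{s,\lambda}$ is bounded by $e^{\pi|\lambda|/2}$, is continuous on $\overline\Di\setminus\{s\}$, and satisfies
\begin{equation}\label{asym}
(u_{s,\lambda})_s^\pm(x)=e^{\pm\pi\lambda/2}e^{i\lambda x}+o(1),\qquad x\to-\infty.
\end{equation}
In particular, $u_{s,\lambda}\in AP(\{s\})\cap H^\infty$, and $gu_{s,\lambda}\in A_0$ whenever $g\in A_0$ and $g(s)=0$.

The mean value
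$$
M(\varphi):=\lim_{R\to\infty}\frac1R\int_{-R}^0\varphi(x)\,dx
$$
exists for an exponential polynomial and equals its constant term. For any bounded $\varphi$ the upper limit of the moduli of these averages is at most $\|\varphi\|_*$. Hence $M(\varphi)$ exists for all $\varphi\in W$.

\begin{Lm}\label{means}
If $h\in H^\infty$ and $h_s^\pm\in W$, then $M(h_s^+)=M(h_s^-)$.
\end{Lm}
{\bf Proof.} We may take $s=1$. Let $\delta=e^{-R}\le1/2$. By the Cauchy formula,
$$
2\pi h(1-\delta)=\int_{-\pi}^{\pi}\frac{h(e^{it})}{D(t)}\,dt,\qquad D(t):=1-(1-\delta)e^{-it},
$$
so this integral is bounded independently of $\delta$. From $|D(t)|^2=\delta^2+4(1-\delta)\sin^2(t/2)$ we get $|D(t)|\ge\max(\delta,|t|/\pi)$. Therefore the contributions of $|t|\le\delta$ and of $1\le|t|\le\pi$ are bounded too. Also $|D(t)-it|\le\delta+t^2$, whence
$$
\Bigl|\frac1{D(t)}-\frac1{it}\Bigr|\le\pi\Bigl(1+\frac{\delta}{t^2}\Bigr).
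$$
The integral of the right-hand side over $\delta<|t|<1$ is at most $4\pi$. Consequently
$$
\int_{-R}^0\bigl(h_1^+(x)-h_1^-(x)\bigr)\,dx=\int_{\delta<|t|<1}h(e^{it})\,\frac{dt}{t}=O(1).
$$
Divide by $R$ and let $R\to\infty$.\hfill$\Box$

\begin{Lm}\label{local}
Let $f\in AP(S)\cap H^\infty$, $s\in S$ and $\epsilon>0$. There is a finite linear combination $p$ of the functions $u_{s,\lambda}$, $\lambda\in\Rr$, such that $|f-p|<\epsilon$ a.e.\ on an open arc containing $s$.
\end{Lm}
{\bf Proof.} Apply Lemma \ref{means} to $h=fu_{s,-\lambda}$ and call the common value of the two means $c_\lambda$. By (\ref{asym}),
\begin{equation}\label{coef}
M\bigl(f_s^\pm e^{-i\lambda x}\bigr)=c_\lambda e^{\pm\pi\lambda/2},\qquad\lambda\in\Rr.
\end{equation}

Choose exponential polynomials $q^\pm$ with $\|f_s^\pm-q^\pm\|_*<\epsilon/3$. The subgroup $\Gamma\subset\Rr$ generated by their frequencies is finitely generated and torsion free, so it has a $\Z$-basis $\beta_1,\dots,\beta_d$. Form the product of Fej\'er kernels
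$$
K(t):=\prod_{j=1}^d\ \sum_{|n|<N}\Bigl(1-\frac{|n|}{N}\Bigr)e^{in\beta_jt}=:\sum_{\lambda\in\Gamma}k_\lambda e^{i\lambda t}.
$$
Then $K\ge0$. By the independence of the $\beta_j$, we have $k_0=1$ and $k_\lambda\to1$ as $N\to\infty$ for each $\lambda\in\Gamma$. For $\varphi\in W$ put
$$
(T\varphi)(x):=M_t\bigl(\varphi(t)K(x-t)\bigr)=\sum_\lambda k_\lambda\, M_t\bigl(\varphi(t)e^{-i\lambda t}\bigr)\,e^{i\lambda x},
$$
where $M_t$ is the mean in $t$. As $K$ is nonnegative with mean $1$, $\|T\varphi\|_*\le\|\varphi\|_*$. As $T$ multiplies $e^{i\lambda x}$ by $k_\lambda$, we can fix $N$ so that $\|Tq^\pm-q^\pm\|_*<\epsilon/3$. Then $\|f_s^\pm-Tf_s^\pm\|_*<\epsilon$.

Now take
$$
p:=\sum_\lambda k_\lambda c_\lambda u_{s,\lambda}.
$$
By (\ref{asym}) and (\ref{coef}), $p_s^\pm=Tf_s^\pm+o(1)$ for both signs. Hence $\|(f-p)_s^\pm\|_*<\epsilon$, which is the assertion.\hfill$\Box$

\medskip
\noindent{\bf 2.2. Proof of Theorem \ref{main}.} We show that
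$$
AP(S)\cap H^\infty\subset L_S\subset A_S\subset AP(S)\cap H^\infty.
$$

Let $f\in AP(S)\cap H^\infty$ and $\epsilon>0$. For every $s\in\partial\Di$ there is a function in $L_S$, continuous on $\partial\Di\setminus\{s\}$, that differs from $f$ by less than $\epsilon$ a.e.\ on an open arc containing $s$. For $s\in S$ this is Lemma \ref{local}, and for $s\notin S$ we take the constant $f(s)$. Select distinct points $s_1,\dots,s_n$ whose arcs $I_1,\dots,I_n$ cover $\partial\Di$, and let $p_1,\dots,p_n$ be the corresponding functions.

The open sets $I_j\setminus\{s_k:k\ne j\}$ still cover $\partial\Di$. A continuous partition of unity $\{\rho_j\}$ subordinate to them necessarily has $\rho_j(s_j)=1$. Therefore
$$
g:=f-\sum_jp_j\in H^\infty,\qquad v:=\sum_j(\rho_j-1)p_j\in C(\partial\Di),
$$
and
$$
\|g-v\|_\infty=\Bigl\|\sum_j\rho_j(f-p_j)\Bigr\|_\infty\le\epsilon.
$$
The Fej\'er means $\sigma_m$ on the circle are contractions of $L^\infty(\partial\Di)$, and $\sigma_mv\to v$ uniformly. So for large $m$
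$$
\Bigl\|f-\sum_jp_j-\sigma_mg\Bigr\|_\infty=\|g-\sigma_mg\|_\infty\le2\epsilon+\|v-\sigma_mv\|_\infty<3\epsilon.
$$
Since $g\in H^\infty$, the function $\sigma_mg$ is a polynomial in $z$. Thus $f\in L_S$.

The two remaining inclusions are a comparison of generators. Let $\gamma$ run counterclockwise from $s$ to $s'$. By (\ref{log}), the real part of $\frac i\pi(\ell_s-\ell_{s'})$ is bounded and its boundary values differ from the indicator of $\gamma$ by a constant. Hence
\begin{equation}\label{gen}
e^{\pi\lambda h_\gamma}=c\,u_{s,\lambda}u_{s',-\lambda}
\end{equation}
with a constant $c\ne0$. Passing to the complementary arc changes the sign of $\lambda$. Since $|e^{h_\gamma}|$ has a jump at $s'$, the condition on $g$ in Definition \ref{dA}(ii) says precisely that $g(s')=0$, and then $gu_{s',-\lambda}\in A_0$. So in both cases of that definition each generator is a product of elements of $A_0$ and functions $u_{s,\lambda}$ with $s\in S$. This gives $A_S\subset AP(S)\cap H^\infty$.

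Finally, let $s\in S$. Choose $s'\ne s$ on the circle, taking $s'\in S$ if $S\ne\{s\}$. Then
$$
(s-s')\,u_{s,\lambda}=\bigl[(z-s')u_{s',\lambda}\bigr]\,u_{s,\lambda}u_{s',-\lambda}-\bigl[(z-s)u_{s,\lambda}\bigr].
$$
Both bracketed functions lie in $A_0$, and the first vanishes at $s'$. By (\ref{gen}), $u_{s,\lambda}\in A_S$ in either case, so $L_S\subset A_S$.\hfill$\Box$

\sect{Proofs of Theorems \ref{corona} and \ref{struct}}

{\bf 3.1. Proof of Theorem \ref{corona}.} Let $X$ be the space of homomorphisms $\chi$ from $(\Rr,+)$ to the multiplicative group $\Co\setminus\{0\}$, continuous or not, such that $|\chi(\lambda)|\le e^{\pi|\lambda|/2}$. We give $X$ the topology of pointwise convergence. Note that each $\ell_s$ maps $\Di$ onto
$$
\Omega:=\{x+iy\ :\ |y|<\pi/2,\ e^x<2\cos y\},
$$
with inverse $w\mapsto s(1-e^w)$. The next lemma uses the polar decomposition of characters, as in Arens and Singer [AS].

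\begin{Lm}\label{kron}
For each $\chi\in X$ there is a net $w_\alpha\in\Omega$ such that ${\rm Re}\,w_\alpha\to-\infty$ and $e^{i\lambda w_\alpha}\to\chi(\lambda)$ for all $\lambda\in\Rr$.
\end{Lm}
{\bf Proof.} The additive function $\ln|\chi(\lambda)|$ is at most $\pi|\lambda|/2$ in modulus, so it is continuous and hence linear. Thus $\chi(\lambda)=e^{-\lambda y}\theta(\lambda)$, where $|y|\le\pi/2$ and $\theta$ is a unimodular homomorphism.

Fix a finite set $\Lambda\subset\Rr$ and a $\Z$-basis $\beta_1,\dots,\beta_d$ of the group it generates. By Kronecker's theorem, for every $R$ the points $(e^{i\beta_1x},\dots,e^{i\beta_dx})$, $x<-R$, are dense in $(\partial\Di)^d$. First choose $y'\in(-\pi/2,\pi/2)$ close to $y$. Then choose $x<\min\{-R,\ln(2\cos y')\}$ with every $e^{i\beta_jx}$ close to $\theta(\beta_j)$. The point $w=x+iy'$ lies in $\Omega$, has real part less than $-R$, and $e^{i\lambda w}$ approximates $\chi(\lambda)$ on $\Lambda$ to any prescribed accuracy.\hfill$\Box$

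\medskip
Let $\xi\in\Mx(A_S)$ and $a:=\xi(z)$. Polynomials are dense in $A_0$, so $\xi(g)=g(a)$ for $g\in A_0$. Taking $g=(z-s)u_{s,\lambda}$ and dividing by $a-s$ we obtain
\begin{equation}\label{away}
\xi(u_{s,\lambda})=u_{s,\lambda}(a),\qquad s\in S\setminus\{a\},\quad\lambda\in\Rr.
\end{equation}
If $a\notin S$, let $z_\alpha$ be any net in $\Di$ tending to $a$. If $a\in S$, the function $\chi(\lambda):=\xi(u_{a,\lambda})$ belongs to $X$, and we put $z_\alpha:=a(1-e^{w_\alpha})\in\Di$ with $w_\alpha$ from Lemma \ref{kron}. Then $z_\alpha\to a$ and $u_{a,\lambda}(z_\alpha)\to\xi(u_{a,\lambda})$.

In both cases, in view of (\ref{away}), $f(z_\alpha)\to\xi(f)$ for each of the functions $f$ spanning $L_S$. Characters have norm one, so the same holds for all $f\in L_S=A_S$.\hfill$\Box$

\medskip
\noindent{\bf 3.2. Proof of Theorem \ref{struct}.} (1) The map $a_S$ is continuous and closed, and its image contains $\Di$, hence equals $\overline\Di$. By (\ref{away}) and Theorem \ref{main}, its fibre over any $a\notin S$ is a single point. So over $\overline\Di\setminus S$ it is a closed continuous bijection.

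(2) Put $Y:=\Mx(AP(S))$, so that $AP(S)\cong C(Y)$ by the Gelfand--Naimark theorem. The assertion about $a_S\circ r$ holds because both maps send $\eta\in Y$ to $\eta(z)$.

Let $B\subset AP(S)$ be the closed self-adjoint algebra generated by $A_S$. It contains $C(\partial\Di)$. For $s\in S$ it also contains
$$
b_s:=\frac{|u_{s,1}|^2-e^{-\pi}}{e^\pi-e^{-\pi}},
$$
whose one-sided limits at $s$ are $1$ and $0$. By (\ref{asym}), any $f\in AP(S)$ is approximated near $s$, to any accuracy, by $b_sp'+(1-b_s)p''$, where $p'$ and $p''$ are linear combinations of the $u_{s,\lambda}$. Near a point outside $S$ it is approximated by a constant. A partition of unity now shows that $f$ is a uniform limit of elements of $B$ having finitely many discontinuities. In particular $B=AP(S)$, so $r$ is injective and is a homeomorphism onto its image.

The inclusion $A_S\subset C(Y)$ is isometric. Hence the \v{S}ilov boundary of $A_S$ is $r(E)$ for some closed $E\subset Y$. Suppose $E\ne Y$, and take $f\in AP(S)$ of norm one vanishing on $E$. By the approximation just obtained, $|f|\ge1/2$ a.e.\ on some open arc $I$. Fix $\zeta\in I$ and a continuous function $\rho$ supported in $I$ with $0\le\rho\le1$ and $\rho(\zeta)=1$. Since $\rho\le4|f|^2$, each $\eta\in E$ annihilates $\rho$, and so $\eta(z)\ne\zeta$. Then $z+\zeta\in A_S$ has norm $2$ but modulus less than $2$ on $r(E)$, a contradiction.

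(3) Let $s\in S$. The map sending $\xi$ to the function $\lambda\mapsto\xi(u_{s,\lambda})$ is continuous from the compact space $a_S^{-1}(s)$ to the Hausdorff space $X$. It is injective by (\ref{away}) and Theorem \ref{main}. It is also onto: given $\chi\in X$ and $w_\alpha$ as in Lemma \ref{kron}, any cluster point in $\Mx(A_S)$ of the net $s(1-e^{w_\alpha})$ is sent to $\chi$. Thus $a_S^{-1}(s)$ is homeomorphic to $X$.

By Bohr's approximation theorem for a strip (see [Be], [JT]), the functions $e_\lambda(w):=e^{i\lambda(w-i\pi/2)}$, $\lambda\in\Rr$, span a dense subspace of $AP_{\mathcal O}(\Sigma)$. Their norms are $e^{\pi|\lambda|/2}$. So the map sending $\eta$ to $\lambda\mapsto\eta(e_\lambda)$ is a continuous injection of $\Mx(AP_{\mathcal O}(\Sigma))$ into $X$. It sends any cluster point of the evaluations at $w_\alpha+i\pi/2$ to $\chi$, and so is onto. Hence $\Mx(AP_{\mathcal O}(\Sigma))$ is homeomorphic to $X$ as well.\hfill$\Box$

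\end{document}
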